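# A short proof of higher-order differentiability of operator functions in noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Coine, Giri and Pradhan proved that $t\mapsto f(a+tb)-f(a)$ is $n$ times differentiable in $L_p(\mathcal M)$, $1<p<\infty$, when $a,b$ are self-adjoint and $\tau$-measurable, $b\in L_p\cap L_{np}$, and $f',\dots,f^{(n)}$ are bounded and continuous. We give a short proof: we check the statement for resolvents and pass to a limit in $f$. The proof also shows that the $n$-th derivative is always continuous, which was known only under additional hypotheses.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $L_0$ be the $*$-algebra of $\tau$-measurable operators, and let $L_q=L_q(\mathcal M,\tau)$. We write $C_b^n$ for the space of $f\in C^n(\mathbb R)$ such that $f',\dots,f^{(n)}$ are bounded. The function $f$ itself may be unbounded. We write $f^{[k]}$ for the $k$-th divided difference of $f$, and $T^c_{f^{[k]}}=T^{c,\dots,c}_{f^{[k]}}$ for the multiple operator integral, whose definition is recalled in Section 2.

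**Theorem.** *Let $1<p<\infty$, $n\ge1$ and $f\in C_b^n$. Let $a,b\in L_0$ be self-adjoint, with $b\in L_p\cap L_{np}$. Then*
$$\phi(t)=f(a+tb)-f(a)$$
*takes values in $L_p$, is $n$ times continuously differentiable in the norm of $L_p$, and satisfies*
$$\frac1{k!}\,\phi^{(k)}(t)=T^{a+tb}_{f^{[k]}}(b,\dots,b)\qquad(1\le k\le n,\ t\in\mathbb R).$$

### Previous results

The derivative formula goes back to Daletskii and Krein [DK]. For Schatten classes, first-order differentiability was characterised by Kissin, Potapov, Shulman and Sukochev [KPSS]. Higher orders were treated by Le Merdy and Skripka [LMS] and by Coine [Co], who also proved continuity of $\phi^{(n)}$ in that setting.

For general $\mathcal M$, de Pagter and Sukochev [dPS] proved differentiability for $n=1$, assuming for $p\ne2$ that $f'$ has bounded variation. Higher orders, for bounded $b$ and smaller classes of functions, are treated in [ACDS, Ni1, Ni2].

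The best previous result is the main theorem of Chattopadhyay, Coine, Giri and Pradhan [CCGP, Theorems 1.3 and 3.7]. It is the Theorem above, except that continuity of $\phi^{(n)}$ is obtained only under one of the following hypotheses:

- $f^{(n)}\in C_0(\mathbb R)$;
- $f^{(n)}$ is uniformly continuous and $b\in L_{(n+1)p}$;
- $b$ is bounded.

### What is new

We remove these extra hypotheses, but our main contribution is the proof. The only earlier proof we know, that of [CCGP, Section 3], has three stages.

1. It proves a perturbation formula for operator integrals with several different unbounded operators. This uses a duality lemma, a net of finite projections with controlled commutators, and weak limits.
2. It proves a continuity statement for these integrals in three cases. This uses an argument of Chen and Hong [CH] and an induction based on a Leibniz identity from [Co].
3. A second induction proves differentiability for bounded $b$. Unbounded $b$ is then reached by an approximation argument from [Co].

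Our proof uses none of these stages, nor the first-order formula $f(c)-f(d)=T^{c,d}_{f^{[1]}}(c-d)$. It has no induction on $n$ and does not treat bounded $b$ separately.

Checking a derivative formula on simple functions and then approximating is a classical scheme; see [Ni2] for a recent version with polynomials and bounded operators. The obstacle here is that resolvents do not span a dense subspace of $C_b^n$ for the seminorms $\|f^{(k)}\|_\infty$. Lemma 2 overcomes this by showing that bounded, locally uniform approximation is enough. To prove it, we compress $b$ by a spectral projection of the moving operator $a+tb$. Spectral cut-offs appear already in [PSS, Lemma 3.3], [Co] and [CCGP]. Ours localises all the variables of $f^{[k]}$ at once, with an error that is locally uniform in $t$.

Apart from textbook facts, we use one published result: the Potapov–Skripka–Sukochev bound (PSS) below. It concerns one fixed operator and involves no perturbation. It is what guarantees that the right-hand side in the Theorem exists, and [CCGP] takes a more general form of it as given.

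## 2. Background

**Measurable operators** (see [FK]). We use Hölder's inequality and the inclusion $L_p\cap L_{np}\subset L_q$ for $p\le q\le np$. For $x\in L_0$ put $d_x(s)=\tau(1_{(s,\infty)}(|x|))$. Then
$$\lim_{s\to\infty}d_x(s)=0,\qquad d_{x+y}(s+s')\le d_x(s)+d_y(s').$$
Convergence $x_j\to x$ *in measure* means that $d_{x_j-x}(s)\to0$ for every $s>0$. It comes from a Hausdorff vector topology on $L_0$, and it is implied by convergence in $L_p$.

**Operator integrals** ([PSS, Definition 3.1], also used in [CCGP]). Let $c$ be self-adjoint and affiliated with $\mathcal M$, and put $E_{l,m}=1_{[l/m,(l+1)/m)}(c)$ for integers $l$ and $m\ge1$. For $x_1,\dots,x_k\in L_{kp}$, define
$$T^c_{\psi}(x_1,\dots,x_k)=\lim_{m\to\infty}\lim_{L\to\infty}\sum_{|l_0|,\dots,|l_k|\le L}\psi\Big(\frac{l_0}m,\dots,\frac{l_k}m\Big)E_{l_0,m}\,x_1E_{l_1,m}\cdots x_kE_{l_k,m},\tag{1}$$
where the limits are taken in $L_p$.

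**Boundedness** ([PSS, Theorem 5.3]). *Let $1<p<\infty$ and $k\ge1$, and let $g\in C^k(\mathbb R)$ have bounded $k$-th derivative. Then the limits in (1) exist for $\psi=g^{[k]}$, and*
$$\|T^c_{g^{[k]}}(x_1,\dots,x_k)\|_p\le C\,\|g^{(k)}\|_\infty\,\|x_1\|_{kp}\cdots\|x_k\|_{kp},\tag{PSS}$$
*where $C$ depends only on $p$ and $k$.*

## 3. Proof of the Theorem

Put $a_t=a+tb$. For $g\in C_b^n$ define
$$F_0^g(t)=g(a_t)\in L_0,\qquad F_k^g(t)=T^{a_t}_{g^{[k]}}(b,\dots,b)\in L_p\quad(1\le k\le n).$$
Call $g$ **good** if, for each $1\le k\le n$, the map $F_k^g:\mathbb R\to L_p$ is continuous and
$$F^g_{k-1}(t)-F^g_{k-1}(0)=k\int_0^tF_k^g(s)\,ds\qquad(t\in\mathbb R).\tag{2}$$
The integral is a Riemann integral in $L_p$. Good functions form a vector space, since $F^g_k$ is linear in $g$. By the fundamental theorem of calculus, the Theorem says exactly that every $f\in C_b^n$ is good.

We will use the following observation twice. Let $p\le q\le np$, and let $u$ range over a bounded subset of $\mathcal M$. Then
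$$\|ub\|_q+\|bu\|_q\to0\quad\text{as}\quad\|u\|_p\to0.\tag{3}$$
Indeed, splitting $b$ at height $K$ shows that each of the two norms is at most
$$K\,\|u\|_p^{p/q}\|u\|_\infty^{1-p/q}+\|u\|_\infty\,\|b\,1_{(K,\infty)}(|b|)\|_q .$$
The second term is uniformly small for large $K$, and for fixed $K$ the first tends to $0$.

### Step 1. Resolvents

**Lemma 1.** *For $z\in\mathbb C\setminus\mathbb R$, the function $r_z(x)=(z-x)^{-1}$ is good.*

*Proof.* Write $R_t=r_z(a_t)$ and $F_k=F_k^{r_z}$. We have $\|R_t\|_\infty\le|\operatorname{Im}z|^{-1}$, and the resolvent identity
$$R_t-R_s=(t-s)R_t\,b\,R_s\tag{4}$$
holds in the algebra $L_0$. In particular, $\|R_t-R_s\|_p\le|t-s|\,|\operatorname{Im}z|^{-2}\|b\|_p$.

Fix $1\le k\le n$ and put
$$G(t_0,\dots,t_k)=R_{t_0}\,b\,R_{t_1}\cdots b\,R_{t_k}.$$
Changing one variable from $s$ to $t$ changes $G$ by a product in which $R_t-R_s$ stands next to a factor $b$. By Hölder's inequality and (3) with $q=kp$, this product tends to $0$ in $L_p$ as $t-s\to0$, uniformly in the other variables. So $G:\mathbb R^{k+1}\to L_p$ is continuous.

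Since $r_z^{[k]}(\lambda_0,\dots,\lambda_k)=\prod_{i=0}^kr_z(\lambda_i)$, the sum in (1) defining $F_k(t)$ factors as $\rho b\rho\cdots b\rho$, where $\rho=\sum_{|l|\le L}r_z(l/m)E_{l,m}$. As $r_z\in C_0(\mathbb R)$, the iterated limit of $\rho$ exists in operator norm and equals $R_t$. Thus $F_k(t)=G(t,\dots,t)$, which is continuous.

Now change the $k$ resolvents in $F_{k-1}$ one at a time. By (4), for $t\ne s$,
$$\frac{F_{k-1}(t)-F_{k-1}(s)}{t-s}=\sum_{i=1}^kG(\underbrace{t,\dots,t}_{i},\underbrace{s,\dots,s}_{k+1-i}).$$
As $t\to s$, the right side tends to $kF_k(s)$ in $L_p$. Integrating this continuous derivative gives (2). ∎

### Step 2. Limits

For functions in $C_b^n$, say that $g_j\to g$ **boundedly** if

- $g_j^{(k)}\to g^{(k)}$ locally uniformly for $0\le k\le n$, and
- $\sup_j\|g_j^{(k)}\|_\infty<\infty$ for $1\le k\le n$.

**Lemma 2.** *Suppose that $g_j\to g$ boundedly. Then:*

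*(i) $F_0^{g_j}(t)\to F_0^g(t)$ in measure for each $t$;*

*(ii) for $1\le k\le n$, $F_k^{g_j}(t)\to F_k^g(t)$ in $L_p$, locally uniformly in $t$.*

*Consequently, if every $g_j$ is good, then so is $g$.*

*Proof.* In proving (i) and (ii) we may assume $g=0$. Fix $A>0$. For $|t|\le A$ and an integer $N\ge1$, let $e=e_{t,N}=1_{[-N,N)}(a_t)$. Then
$$\tau(1-e)\le d_{a_t}\Big(\frac{2N}3\Big)\le d_a\Big(\frac N3\Big)+d_b\Big(\frac N{3A}\Big)=:\varepsilon_N,$$
and $\varepsilon_N\to0$ as $N\to\infty$.

(i) Given $s>0$ and $N$, we have $|g_j|\le s$ on $[-N,N]$ for all large $j$. For these $j$ we get $d_{g_j(a_t)}(s)\le\tau(1-e)\le\varepsilon_N$. This proves (i).

(ii) We have $b-ebe=(1-e)b+eb(1-e)$ and $\|1-e\|_p\le\varepsilon_N^{1/p}$. So (3) gives
$$\delta_N:=\sup_{|t|\le A}\|b-ebe\|_{kp}\longrightarrow0\qquad(N\to\infty).\tag{5}$$

Let $h\in C_b^n$. Let $\tilde h$ equal $h$ on $[-N,N]$, continued on either side by the Taylor polynomial of $h$ of order $k$ at the corresponding endpoint. Then $\tilde h\in C^k(\mathbb R)$ and $\|\tilde h^{(k)}\|_\infty=\max_{[-N,N]}|h^{(k)}|$.

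Take $c=a_t$ and $x_1=\dots=x_k=ebe$ in (1). Every $E_{l_i,m}$ then stands next to a factor $e$, so a term vanishes unless all the points $l_i/m$ lie in $[-N,N)$. At such points $h^{[k]}=\tilde h^{[k]}$. Hence
$$T^{a_t}_{h^{[k]}}(ebe,\dots,ebe)=T^{a_t}_{\tilde h^{[k]}}(ebe,\dots,ebe).$$

In $F_k^h(t)$, replace the $k$ entries $b$ by $ebe$, one at a time. Apply (PSS) with $\tilde h$ to the final term, and with $h$ to the $k$ error terms. Since $\|ebe\|_{kp}\le\|b\|_{kp}$, we obtain
$$\sup_{|t|\le A}\|F_k^h(t)\|_p\le C\,\|b\|_{kp}^k\max_{[-N,N]}|h^{(k)}|+kC\,\|b\|_{kp}^{k-1}\,\|h^{(k)}\|_\infty\,\delta_N.$$
Take $h=g_j$, let $j\to\infty$, and then let $N\to\infty$. This proves (ii).

Finally, return to a general limit $g$ and suppose that every $g_j$ is good. By (ii), each $F_k^g$ with $k\ge1$ is a locally uniform limit of continuous maps, so it is continuous. Also by (ii), the right side of (2) for $g_j$ converges in $L_p$ to the right side for $g$. By (i) and (ii), the left side for $g_j$ converges in measure to the left side for $g$. Limits in measure are unique, so $g$ satisfies (2). ∎

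### Step 3. Scalar approximation

**Lemma 3.** *For every $f\in C_b^n$ there are finite linear combinations $f_j$ of the functions $r_z$, $z\in\mathbb C\setminus\mathbb R$, such that $f_j\to f$ boundedly.*

*Proof.* Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put $g_j(x)=\chi(x/j)f(x)$. Then $g_j=f$ on $[-j,j]$. For $1\le k\le n$,
$$g_j^{(k)}(x)=\sum_{l=0}^k\binom kl\,j^{-l}\chi^{(l)}(x/j)\,f^{(k-l)}(x)$$
is bounded uniformly in $j$ and $x$. For the term $l=k$, this holds because $f$ is Lipschitz, so that $|f|=O(j)$ on the support of $\chi(\cdot/j)$. Thus $g_j\to f$ boundedly.

It now suffices to approximate each $g\in C_c^n(\mathbb R)$, uniformly together with its first $n$ derivatives, by linear combinations of the $r_z$. Let $P_\epsilon(x)=\frac{\epsilon}{\pi(x^2+\epsilon^2)}$ be the Poisson kernel. For $0\le k\le n$, we have $(P_\epsilon*g)^{(k)}=P_\epsilon*g^{(k)}\to g^{(k)}$ uniformly as $\epsilon\to0$.

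For fixed $\epsilon$, the Riemann sums of $\int g(y)P_\epsilon(x-y)\,dy$ converge uniformly in $x$, together with their $x$-derivatives. This is because $g$ is continuous with compact support and each $P_\epsilon^{(k)}$ is bounded and uniformly continuous. These sums have the required form, since
$$P_\epsilon(x-y)=\frac1{2\pi i}\big(r_{y-i\epsilon}(x)-r_{y+i\epsilon}(x)\big).\qquad∎$$

By Lemma 1 each $f_j$ is good. By Lemma 2, so is $f$. **This proves the Theorem.** ∎

## 4. A variant: non-measurable $a$

It is remarked in [CCGP, Remark 3.9] that the theorem remains valid when $a$ is any self-adjoint operator affiliated with $\mathcal M$ and $b=b^*\in L_p\cap\mathcal M$. This includes Schatten-class perturbations of unbounded operators. Here $\phi(t)$ means the element of $L_p$ that agrees with $f(a_t)-f(a)$ on $\operatorname{dom}a$.

Our proof covers this case too. Identity (4) holds because $b$ is bounded, so Lemmas 1 and 3 are unchanged. Only (5) and the use of Lemma 2(i) need new arguments.

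*Proof of (5).* Let $q=kp$ and $v_t=a_t(a_t+iN)^{-1}=1-iN(a_t+iN)^{-1}$, so that $\|v_t\|_\infty\le1$. Since $|x/(x+iN)|\ge1/\sqrt2$ for $|x|\ge N$,
$$\|b(1-e)\|_q=\|(1-e)b\|_q\le\sqrt2\,\|v_tb\|_q\le\sqrt2\,\big(\|(v_t-v_0)b\|_q+\|v_0b\|_q\big).$$
By (4), $\|v_t-v_0\|_p\le A\|b\|_p/N$ for $|t|\le A$. So the first term tends to $0$ uniformly as $N\to\infty$, by (3). The second tends to $0$ because $v_0\to0$ strongly. Here we use the standard fact that $\|u_jx\|_q\to0$ whenever $x\in L_q$, $q<\infty$, and $(u_j)$ is a bounded sequence in $\mathcal M$ tending strongly to $0$ [Ju, Lemma 2.3].

Thus Lemma 2(ii) holds. It gives the continuity of $F^f_k$ for $k\ge1$, and (2) for $k\ge2$.

*Proof of (2) for $k=1$.* With $f_j$ from Lemma 3, the operators $y_j=f_j(a_t)-f_j(a)$ converge in $L_p$ to $y=\int_0^tF_1^f(s)\,ds$. Let $e=e_{t,N}$ and $e'=e_{0,N'}$. The operator $D=(f(a_t)-f(a))e'$ lies in $\mathcal M$, because $f$ grows at most linearly and $ae'$ and $a_te'$ are bounded.

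Since $f_j\to f$ locally uniformly, $ey_je'\to eD$ in operator norm. Hence $eye'=eD$ for all $N$, and so $ye'=D$. Let $N'\to\infty$. As $y$ is closed, it follows that $y$ agrees with $f(a_t)-f(a)$ on $\operatorname{dom}a$. ∎
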